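\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Absolute stability of coexisting bond order and charge density waves
in the quarter-filled Hubbard-Peierls chain at strong lattice coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quarter-filled extended Hubbard chain with an adiabatic Peierls coupling is
studied at strong lattice coupling. The energy is minimized over all
distortions, with no assumed period and with estimates uniform in the chain
length. We prove that, for any on-site and nearest neighbor repulsions, a soft
enough ring has exactly four ground states. They have the bond pattern
X--X--Y--Y, a site-centered charge density wave, and spin and charge gaps. In a
window of larger on-site repulsion we prove that the ground states are instead
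dimerized and locally tetramerized, with a bond-centered charge density wave.
The charge amplitudes are calculated in both regimes. These are the two
structures found by Riera and Poilblanc on rings of up to 16 sites.
\end{abstract}

\maketitle

Many organic charge transfer salts, among them the (TMTTF)$_2$X family, are
built from molecular stacks with a quarter-filled band. Their insulating phases
often combine a bond order wave (BOW) with a charge density wave (CDW). The
standard model for this is an extended Hubbard chain coupled to a classical
lattice~\cite{UMT}. Riera and Poilblanc~\cite{RP} optimized this lattice
numerically, without imposing a supercell, on rings of up to 16 sites. At weak
repulsion they found a phase $D_1$, with bonds X--X--Y--Y and a site-centered
CDW. At strong repulsion they found a dimerized and tetramerized phase $D_2$,
with a bond-centered CDW.

Later studies used diagonalization, density matrix renormalization,
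bosonization and quantum Monte Carlo methods~\cite{CMC,KSO,Clay}. Clay
{\it et al.}~\cite{Clay} extrapolated to the thermodynamic limit, but within a
prescribed family of bond-centered patterns of period four. Global minima are
known rigorously at half filling~\cite{KL,LN}, and in an integrable model of
noninteracting electrons with a special elastic energy~\cite{BDK}. At other
rational fillings, local minima have been constructed for weakly coupled
spinless fermions~\cite{BGM}. Bipolaronic states have been constructed in
strongly coupled Holstein models~\cite{Aubry}. To our knowledge, no global
minimum of the quarter-filled Hubbard-Peierls chain has been established at a
finite nonzero repulsion.

In this paper we prove that both structures of Ref.~\cite{RP} are global minima
on arbitrarily long rings, in two regimes of strong lattice coupling. This limit
is not an ordinary perturbation problem. At leading order the electrons form
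small molecules whose positions and shapes, or whose spins, are free, and it
must be shown that no irregular arrangement wins.

We consider $N=L/2$ electrons on a ring of $L\ge8$ sites, with $L$ a multiple of
four and
\begin{equation}
H=\sum_i\Big[-t_iB_i+Ud_i+Vn_in_{i+1}+\tfrac12K(t_i-1)^2\Big].
\end{equation}
Here $B_i=\sum_\sigma(c^\dagger_{i\sigma}c_{i+1\,\sigma}+{\rm h.c.})$ and
$d_i=n_{i\uparrow}n_{i\downarrow}$. Up to a gauge transformation this is the
model of Ref.~\cite{RP}, with $K=K_B$ and $t_i=1+\delta_i^B$. A ground state
(GS) minimizes $\langle H\rangle$ over all real $t_i$ and all electronic states.
With $\tau_i=Kt_i$, $u=KU$ and $v=KV$, the operator $KH$ equals, up to a
constant,
\begin{equation}
{\cal H}=\sum_i\Big[\tfrac12\tau_i^2-K\tau_i-\tau_iB_i+ud_i+vn_in_{i+1}\Big].
\label{H}
\end{equation}

Minimizing over $\tau_i$ gives the self-consistency condition
\begin{equation}
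\tau_i=K+\langle B_i\rangle,\qquad\text{so that}\qquad
\tfrac12\tau_i^2-K\tau_i-\tau_i\langle B_i\rangle=-\tfrac12\tau_i^2 .
\label{sc}
\end{equation}
In particular $|\tau_i|\le2+K$. Changing the signs of two hoppings is a gauge
transformation. A GS therefore has at most one negative $\tau_i$, and such a
bond has the smallest modulus. Below, $c$ and $C$ are positive constants.
Neither they nor the error estimates depend on $L$.

A CDW of period four will be written as
\begin{equation}
2\langle n_i\rangle-1=\rho_{4k_F}\cos\pi i+\rho_{2k_F}\cos(\pi i/2+\varphi).
\end{equation}
The singlet-triplet gap $\Delta_S$ and the charge gap
$\Delta_\rho=E_{N+1}+E_{N-1}-2E_N$ are taken at fixed lattice.

\begin{theorem}[$D_1$ phase]
Fix $\Lambda>0$. There is $c>0$ such that, if $U\ge0$,
$0\le V\le\Lambda(1+U)$ and $0<s\equiv K(1+U)<c$, the ring has exactly four GS,
related by translation. They are singlets with hoppings X--X--Y--Y. If site $0$
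lies between two bonds $X$, then $\varphi=0$ and
\begin{gather}
KX=\sqrt2+K+O(s^2),\qquad Y=2+O(s),\nonumber\\
\rho_{2k_F}=1-\frac{KU}{16}+O(s^2),\qquad \rho_{4k_F}=-\frac{KU}{16}+O(s^2),\\
K\Delta_S=2+O(s),\qquad K\Delta_\rho=2+O(s).\nonumber
\end{gather}
\end{theorem}

This covers every fixed $U,V\ge0$ once $K$ is small. The second phase appears
when $U$ is of order $1/K$. Let
$\Pi_j=\frac14-{\bf S}_j\cdot{\bf S}_{j+1}$ be the singlet projector of two
spins $\frac12$. Let $W(J,J')$ be the largest eigenvalue per spin of
$\sum_jJ_j\Pi_j$ on the infinite chain with alternating couplings $J,J'$. Define
\begin{equation}
{\cal E}(z,z')=\frac{z^2+z'^2}8-\frac{z+z'}2-\frac\beta4W(z^2,z'^2),\qquad
\beta=\frac8u+\frac2{u+2}.
\label{E}
\end{equation}
Since $W\le(J+J')/2$, for $\beta<1$ this function attains its minimum
${\cal E}_*$ on a compact set ${\cal Z}\subset[0,\infty)^2$.

\begin{theorem}[$D_2$ phase]
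Let $V=0$, fix $u=KU\ge36$, and let $K\to0$ and $L\to\infty$ in any manner. In
every GS, all but $o(L)$ sites lie in stretches with hoppings
\begin{equation}
K^{-1}+1,\quad z,\quad K^{-1}+1,\quad z',\quad K^{-1}+1,\quad z,
\qquad (z,z')\in{\cal Z},
\label{pattern}
\end{equation}
up to errors $o(1)$. There, a site adjacent to a bond $z$ has density
\begin{equation}
\langle n_i\rangle=\frac12+\frac{3u+8}{8(5u+8)}\,K^2(z-z')(z+z'-2)+o(K^2),
\label{cdw}
\end{equation}
and likewise with $z\leftrightarrow z'$. On ${\cal Z}$ one has $z+z'\ge4$. If
$36\le u\le56$, then also $|z-z'|\ge c>0$ on ${\cal Z}$.
\end{theorem}

In this window the dimerized chain is thus tetramerized. It carries an
A--A--B--B charge modulation, with the excess charge on the stronger of the two
bonds between dimers.

We begin with the $D_1$ phase. We need perturbation theory that is uniform in
$L$. The following lemma is essentially due to Kirkwood and Thomas and to
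Yarotsky~\cite{KTY}. We recall the argument in the form needed for fermions.

\begin{lemma}
Divide a ring or chain into blocks. Let $H_0=\sum_ah_a$, where each $h_a$ has a
unique GS of zero energy and even particle number, and a gap of at least one.
Let $\Phi=\sum_j\phi_j$, where $\phi_j$ acts on blocks $j,j+1$, need not be
Hermitian, and has norm at most $\lambda$. Let all terms conserve particle
number. For $\lambda<c$, $H_0+\Phi$ has a simple eigenvalue $E$, analytic in the
$\phi_j$, with $|E|\le C\sum_j\|\phi_j\|$. Every other eigenvalue of
$H_0+\Phi-E$ lies within $C\lambda\epsilon$ of a nonzero eigenvalue $\epsilon$
of $H_0$.
\end{lemma}

{\it Proof.} For a vector $\xi_A$ in which exactly the blocks in
$A\ne\emptyset$ are excited, put $\hat\xi_A=|\xi_A\rangle\langle0_A|$. For even
vectors these operators commute, and their product vanishes if the sets overlap.
With $\Xi=\sum_A\hat\xi_A$, the vector $e^\Xi|0\rangle$ is an eigenvector if
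$H_0\xi_A=-(e^{-\Xi}\Phi e^\Xi|0\rangle)_A$ for all $A$.

Use the norm $\max_a\sum_{A\ni a}\|H_0\xi_A\|$. Only sets that meet blocks
$j,j+1$ enter $e^{-\Xi}\phi_je^\Xi$, which is a polynomial of degree at most
four. Each of its terms produces at most four components, contained in the union
of its sets and these two blocks. A set $A$ meets at most $2|A|$ terms $\phi_j$,
and $|A|\,\|\xi_A\|\le\|H_0\xi_A\|$. On the unit ball the fixed point map
therefore has size and Lipschitz constant at most $C\lambda$. Its fixed point is
analytic and gives $E=\langle0|\Phi e^\Xi|0\rangle$.

Finally, $e^{-\Xi}(H_0+\Phi-E)e^\Xi$ sends any $\eta_A$ to
$H_0\eta_A+e^{-\Xi}[\Phi,\hat\eta_A]e^\Xi|0\rangle$. The norms of the components
of the last term sum to at most
$C\lambda|A|\,\|\eta_A\|\le C\lambda\|H_0\eta_A\|$. A Neumann series on the
quotient by $|0\rangle$ locates the remaining eigenvalues. $\square$

{\it Proof of Theorem 1.} We minimize the lowest eigenvalue $\Omega(\tau)$ of
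${\cal H}+\mu N$ on the whole Fock space. We shall find that the minimizers have
$N=L/2$, so that they are exactly the GS at quarter filling. In this proof
$o(1)$ refers to $s=K+u\to0$. Note that $v\le\Lambda s$.

To choose $\mu$, consider an isolated trimer with bonds $r\cos(\pi/4+\alpha)$
and $r\sin(\pi/4+\alpha)$. The case $\alpha=\pm\pi/4$ describes a dimer. Two
electrons occupy the orbital
$(\cos(\pi/4+\alpha),1,\sin(\pi/4+\alpha))/\sqrt2$, of energy $-r$. For $r$ near
$2$ the molecule has energy
\begin{equation}
e(r,\alpha)=\tfrac12r^2-2r+2\mu-\sqrt2Kr\cos\alpha
+\tfrac u8(3+\sin^22\alpha)+\tfrac v2+O(s^2),
\label{mol}
\end{equation}
and the error bound holds for derivatives too. Near $(2,0)$ we have
$e_{rr}=1+O(s)$, $e_{r\alpha}=O(s)$ and $e_{\alpha\alpha}\ge cs$. By symmetry the
minimum is at $\alpha=0$, with $r=2+\sqrt2K+O(s^2)$. We fix $\mu=1+O(s)$ so that
this minimum equals $-K^2/3$.

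{\it (i) Every minimizer consists of molecules.} For an interval $I$, let
$\Omega_I$ be the lowest eigenvalue of the terms of ${\cal H}+\mu N$ inside $I$.
If $I$ is bounded by the bonds $i,j$, Eq.~(\ref{sc}) and $v\ge0$ give
$\Omega\ge\Omega_I+\Omega_{I^c}-\frac12(\tau_i^2+\tau_j^2)$. On the other hand,
emptying $I$ and setting all bonds that touch it to zero gives a trial state of
energy $\Omega_{I^c}$. We may also empty the whole ring. Hence
\begin{equation}
\Omega_I\le\tfrac12(\tau_i^2+\tau_j^2),\qquad \Omega\le0 .
\label{cut}
\end{equation}
Let $\Omega_I^0$ be the value of $\Omega_I$ at the same $\tau$, but with
$K=u=v=0$ and $\mu=1$. Then $|\Omega_I-\Omega_I^0|\le Cs|I|$. The eigenvalues
$\epsilon$ of the hopping matrix $T_I$ are symmetric about zero, so
\begin{equation}
\Omega_I^0=\sum_\epsilon\big[\tfrac14\epsilon^2-(|\epsilon|-1)_+\big]
=\tfrac14\sum_\epsilon{\rm dist}(\epsilon,\{0,\pm2\})^2
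\ge c\,{\rm Tr}\,(T_I^3-4T_I)^2 .
\label{zero}
\end{equation}
The same holds for the whole ring. The entries of $T^3-4T$ are
\begin{equation}
\tau_{i-1}\tau_i\tau_{i+1}\qquad\text{and}\qquad
\tau_i(\tau_{i-1}^2+\tau_i^2+\tau_{i+1}^2-4).
\label{entries}
\end{equation}

Let $\ell=\lceil s^{-1/2}\rceil$ and suppose $L>\ell$. On each interval of
$\ell$ sites, Eqs.~(\ref{cut}) and (\ref{zero}) give
$\sum(\tau_{i-1}\tau_i\tau_{i+1})^2\le C$. Each such interval thus contains a
bond with $|\tau_i|\le Cs^{1/12}$. Cut all these bonds. On each resulting piece,
Eq.~(\ref{cut}) now gives $\Omega_I^0\le Cs^{1/6}$. Restoring the cut bonds, we
obtain $\|T^3-4T\|\le\delta\equiv Cs^{1/12}$ on the ring. If $L\le\ell$, this
follows directly from $\Omega\le0$.

Call a bond a {\it link} if $|\tau_i|\le\delta^{1/3}$, and denote the link
hoppings by $y_j$. By Eq.~(\ref{entries}), any three consecutive bonds include a
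link. The links therefore divide the ring into at least three blocks. Each block
is either a single site, which we call empty, or a dimer or trimer with positive
bonds and $r=2+o(1)$.

At $r=2$, $\mu=1$ and $u=v=0$ these blocks have gap one, so Lemma 1 applies.
Give each link its own repulsion $v_j$, and expand the electronic energy in the
variables $y_j,v_j$. The energy is additive over disconnected pieces. Hence only
monomials supported on consecutive links occur, and each coefficient depends
only on the blocks touched. By Cauchy's estimate, a coefficient of degree $n$ is
bounded by $C^n$, as are its first two derivatives in the block parameters.
There are two selection rules:

(a) By gauge invariance, either all $y_j$ have even exponents, or all $y_j$ of
the ring have odd exponents.

(b) A monomial without any $y_j$ involves only {\it contacts}, that is, links
joining two molecules. Indeed, empty sites stay empty at $y=0$.

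An end site of density $\nu$ has weights $\nu/2$, $1-\nu$, $\nu/2$ on the
orbitals of energy $-2$, $0$, $2$. Second-order perturbation theory then gives
the leading energy of a link between sites of densities $\nu,\nu'$, elastic term
included:
\begin{equation}
\tfrac12\kappa y^2-Ky+v\nu\nu',\qquad
\kappa=(1-\nu)(1-\nu')+\tfrac12\nu\nu' .
\label{link}
\end{equation}

{\it (ii) Every molecule is a nearly symmetric trimer.} Fix a small
$\alpha_0>0$, and call a molecule good if $|\alpha|\le\alpha_0$. Call a link
safe if it touches a good molecule or joins two empty sites. Safe links have
$\kappa\ge1/5$.

Suppose there are at least two safe links, and let $y_j$ be the largest in
modulus. By rule (a), each higher term of $\partial\Omega/\partial y_j$ contains
a safe $y$ and a further small factor. Stationarity gives
$|y_j|/5\le K+o(1)|y_j|$, so $|y|\le6K$ on every safe link.

Now take a piece $I$ between consecutive safe links that contains $m\ge1$ bad
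molecules. It has no good molecule and no two adjacent empty sites, so
$|I|\le4m+1$. By Lemma 1, the difference $\Omega_I-\Omega_I^0$ is given, up to
$o(s)|I|$, by first-order perturbation theory in $K,u,v,\mu-1$ on the decoupled
blocks. Contacts contribute nonnegative terms. By Eq.~(\ref{mol}) and the choice
of $\mu$, each molecule contributes
$2\sqrt2K(1-\cos\alpha)+\frac u8\sin^22\alpha+O(s^2)$. Since $\Omega_I^0\ge0$,
\begin{equation}
\Omega_I\ge m\,[\,cs\alpha_0^2-o(s)\,].
\end{equation}
This contradicts the bound $\Omega_I\le36K^2$ from Eq.~(\ref{cut}). If there are
fewer than two safe links, the same estimate on the whole ring contradicts
$\Omega\le0$. As $\alpha_0$ was arbitrary, all molecules are trimers with
$\alpha=o(1)$, and all links satisfy $|y_j|\le6K$.

{\it (iii) The trimers are equally spaced.} By Eq.~(\ref{link}), the three kinds
of link have the following minimal energies:
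\begin{equation}
\begin{array}{c|ccc}
 &\text{empty--empty}&\text{trimer--empty}&\text{contact}\\ \hline
\kappa&1&1/2&3/8\\
\text{minimum}&-K^2/2&-K^2&-4K^2/3+v/4
\end{array}
\end{equation}
By rules (a) and (b), the corrections that involve a given link sum to
$o(K^2)$, plus $o(v)$ if that link is a contact.

We now cut the ring at a bounded number of links and reassemble it with the same
length. New links and trimers are given their optimal values, and no contact is
created. Monomials that avoid the altered links do not change. The table and the
bound $e\ge-K^2/3$ therefore control the energy change up to $o(K^2)$, the terms
in $v$ being favorable.

If there is no trimer, replace three empty sites by one. The energy changes by
at most $-K^2/3$. Otherwise let $g_a$ be the number of empty sites after trimer
$a$. The sum $\sum_a(g_a-1)$ is a multiple of four. Unless all $g_a=1$, one of
three cases occurs.
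\begin{itemize}
\item There is a contact and some $g_a\ge2$. Move a surplus empty site into the
contact. The change is at most $(\frac12+\frac43-2)K^2=-K^2/6$.
\item There is no contact. Then there are at least four surplus empty sites.
Remove four, and insert a trimer followed by an empty site. The change is at
most $(2-\frac13-2)K^2=-K^2/3$.
\item All $g_a\le1$. Then there are at least four contacts. Remove a trimer next
to one of them. Insert an empty site into three remaining contacts, including
the new junction if it joins two trimers. The change is at most
$(\frac13+\frac{16}3-6)K^2=-K^2/3$.
\end{itemize}
Each move contradicts minimality. Hence all $g_a=1$.

{\it (iv) The minimizer is exactly periodic.} Fix one of the four placements of
the trimers. Consider $\Omega$ on the convex set
$|r_a-2|\le\alpha_0$, $|\alpha_a|\le\alpha_0$, $|y_j|\le6K$. There are no
contacts, so every link monomial has degree at least two in $y$. In row sums of
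the Hessian, these monomials contribute $O(K^2)$ between molecular variables and
$O(K)$ between molecular and link variables. The link block is diagonal with
entries at least $1/3$, up to $O(s)$. With Eq.~(\ref{mol}), the second variation
is at least
\begin{equation}
c\big(\|\delta r\|^2+\|\delta y\|^2+s\|\delta\alpha\|^2\big)
-Cs\|\delta\alpha\|\big(\|\delta r\|+\|\delta y\|\big),
\end{equation}
which is positive definite for small $s$. The minimizer in this set is thus
unique. It is therefore invariant under translation by four sites and under
reflection about the center of a trimer. This is the pattern X--X--Y--Y.
Stationarity gives $r=2+\sqrt2K+O(s^2)$ and $y=2K[1+O(s)]$, which are the stated
values of $X$ and $Y$.

Lemma 1 now holds with $\lambda=O(s)$. The electronic GS is unique and is
continuously connected to that of the decoupled blocks. It is therefore a
singlet with $N=L/2$. For the decoupled blocks, the lowest triplet costs $2$ and
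adding or removing an electron costs $1$. The lemma then gives the two gaps.

Differentiating the expansion with respect to a site potential shows that the
links change the densities by $O(K^2)$. In an isolated trimer, the Hartree
potential at the center exceeds that at the ends by $u/4$, while $v$ shifts all
three sites equally. Thus $\langle n_0\rangle=1-(u/4)/(2r)+O(s^2)$ and
$\langle n_2\rangle=O(K^2)$. The amplitudes follow from
$\rho_{2k_F}=\langle n_0-n_2\rangle$ and
$\rho_{4k_F}=\langle n_0+n_2\rangle-1$. $\square$

The large value of $X$ comes from the free contraction of the ring and is not
essential. Suppose that the length is fixed, $\sum_it_i=L$, so that the mean of
$\tau_i$ is $K$. The coefficient of the linear term in Eq.~(\ref{H}) may then be
replaced by any $K'$. For $0\le v\le u$ and small $K',u$, the minimizer of
Theorem 1 has mean $1/\sqrt2+\frac32K'+O((K'+u)^2)$, which is continuous in
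$K'$. When this mean equals $K$, it also solves the constrained problem. The
four $D_1$ states are therefore the only GS at fixed length for
$0\le V\le U<c$ and $CU^2<K-1/\sqrt2<c$. Here all hoppings lie between $0$ and
$2$.

We turn to the $D_2$ phase. The repulsion $u$ is no longer small, and
Eq.~(\ref{zero}) must be replaced by a many-body bound. We obtain one by
comparison with spin chains, for which we use a chessboard estimate~\cite{FILS}
in the manner of Lieb and Nachtergaele~\cite{LN}.

\begin{lemma}
Let $E$ be the GS energy of the open spin-$\frac12$ chain
$\sum_iJ_i(S_i^xS_{i+1}^x+S_i^yS_{i+1}^y+\Delta S_i^zS_{i+1}^z)+\sum_iw_iS_i^z$,
with $J_i,\Delta\ge0$. Let $e_\infty(J,w,J')$ be the GS energy per site of the
infinite chain with alternating couplings $J,J'$ and alternating fields $\pm w$.
Then $E\ge\sum_ie_\infty(J_{i-1},w_i,J_i)$, where $J=0$ beyond the ends.
\end{lemma}

{\it Proof.} Take first a ring of even length $n$, and rotate every second spin
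by $\pi$ about the $y$ axis. Across two opposite bonds the Hamiltonian has the
form $A\otimes1+1\otimes A'-\sum_kC_k\otimes C_k$, with real matrices. Its
lowest eigenvalue obeys $2E(A,A')\ge E(A,A)+E(A',A')$~\cite{LN}. The same
inequality holds for $E-\sum_ie_\infty$.

Minimize this difference over couplings and fields drawn from the given values
$J_i,\pm w_i$. Reflecting either half of a minimizer gives another minimizer. A
reflection at the end of an alternating stretch doubles its length, until it
fills the ring. Some minimizer is thus alternating, so the minimum is $o(n)$.
Apply this to a ring made of many copies of the open chain, joined by zero
couplings. $\square$

{\it Proof of Theorem 2.} Put $\theta=8/u\le2/9$. For an interval $I$, let $F_I$
be the GS expectation of the terms of ${\cal H}$ inside $I$, plus
$\frac\theta2(\langle N_I\rangle-|I|/2)+\frac14(1+K)^2|I|$. Let $F$ be the same
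quantity for the ring. Isolated dimers with $\tau=1+K$ and one electron each
show that $F\le0$. Open the ring at a bond $\tau_{\min}$ of smallest modulus.
All remaining bonds are nonnegative.

{\it (i) A global lower bound.} Let $m_i$ project on single occupancy. Let
$B_i^{(1)}$ be the part of $B_i$ that acts when its two sites hold one electron
in total. Write $\tilde\tau=\tau-\frac\theta2\tau^2$. For $0\le\tau\le3$,
\begin{equation}
-\tau B_i+\tfrac u2(d_i+d_{i+1})\ \ge\
-\tilde\tau B_i^{(1)}-\tfrac\theta2\tau^2(m_i+m_{i+1}).
\label{op}
\end{equation}
To check this, take the difference of the two sides. With one electron it is
$\frac\theta2\tau^2(1-B_i)\ge0$. With two, its only off-diagonal element is
$-2\tau$, between the singlet and the even doubly occupied state. Their diagonal
elements are $\theta\tau^2$ and $u/2$, whose product is $4\tau^2$. With three or
four electrons it suffices that $u/2\ge\tau$.

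Sum Eq.~(\ref{op}) over the bonds of $I$, and use $n_i\ge m_i$ in the chemical
potential term. The resulting operator conserves the doubly occupied sites and
the order of the spins. In each sector it describes spinless fermions excluded
from certain sites. It is therefore bounded below by the GS energy of an XX
chain, and Lemma 2 applies with $\Delta=0$.

Let $x,y$ be the two bonds at a site, counting a bond outside $I$ as zero, and
put $r^2=x^2+y^2\le9$. The field at that site is $w=\frac\theta2(1-r^2)$. We
obtain
\begin{gather}
F_I\ge\tfrac12\sum_{i\in I}\big[R-G-K(x+y-1)\big],\label{FI}\\
R=\tfrac12+\tfrac12(1-\theta)r^2,\qquad
G=\int_0^{2\pi}\frac{dk}{2\pi}\sqrt{|\tilde x+\tilde ye^{ik}|^2+w^2}.\nonumber
\end{gather}

The variance of $\sqrt{1+\xi\cos k}$ is at least $\xi^2/8$, because its part odd
in $\cos k$ has modulus at least $|\xi\cos k|/2$. With
$A=\tilde x^2+\tilde y^2$ this gives
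\begin{equation}
G^2\le A+w^2-\frac{\tilde x^2\tilde y^2}{2(A+w^2)}
\le A-\frac{\tilde x^2\tilde y^2}{2A}+\frac98w^2 .
\end{equation}
Put $\sigma=x^2y^2/r^4\le1/4$. The identity
$(x^3+y^3)^2=r^6(1-3\sigma+2\sigma^{3/2})$ gives
$x^3+y^3\ge r^3(1-\frac32\sigma)$, and so
$A\le\tilde r^2+\frac32\theta r^3\sigma$. Since $\tilde x/x$ and $\tilde y/y$
are at least $1-\theta r/2$, we have
$\tilde x^2\tilde y^2/A\ge(1-\theta r)r^2\sigma$. Finally,
$R-\tilde r=\frac12(1-r)^2$ and $R+\tilde r\ge(\frac12-\theta)(1+r)^2$. Together
these yield
\begin{align}
R^2-G^2&\ge\big(\tfrac14-\tfrac\theta2-\tfrac9{32}\theta^2\big)(1-r^2)^2
+\tfrac12r^2\sigma(1-4\theta r)\nonumber\\
&\ge\tfrac18(1-r^2)^2+\tfrac12r^2\sigma\big(1-\tfrac89r\big).
\end{align}
For $r\le9/8$ the last expression vanishes only at $(x,y)=(1,0)$ and $(0,1)$,
and it grows quadratically there. For $9/8<r\le3$ it is at least
$\frac18r^2[(r-1/r)^2+1-\frac89r]$. Since $r-1/r\ge\frac43(r-1)$, the bracket is
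at least $(4r-5)^2/9$, with equality only at $r=3$. It is therefore positive.

Let $\zeta_i$ be the distance of $(x,y)$ from $\{(1,0),(0,1)\}$. By compactness
$R-G\ge c\zeta_i^2$, and Eq.~(\ref{FI}) becomes
\begin{equation}
F_I\ge c\sum_{i\in I}\zeta_i^2-CK^2|I|.
\label{rough}
\end{equation}
For the opened ring, $F=F_I-\frac12\tau_{\min}^2$ by Eq.~(\ref{sc}), and
$(L-2)\tau_{\min}^2\le\sum_i\zeta_i^2$. From $F\le0$ we conclude that, for large
$L$, $\sum_i\zeta_i^2\le CK^2L$ and $\tau_{\min}^2\le CK^2$.

{\it (ii) Removal of defects.} Let ${\cal N}(M)$ be the number of sites with
$\zeta_i>MK$. Then $\int_0^\infty M{\cal N}(M)\,dM\le CL$. Hence some
$M\in[1,K^{-1/4}]$ satisfies $M^2{\cal N}(M)\le CL/|\ln K|$. Fix this $M$.

A good dimer is a pair of sites with $\zeta_i\le MK$, joined by a bond close to
$1$. At most $3{\cal N}$ sites are not in good dimers. Cut the bonds at the ends
of each maximal string of good dimers. These bonds are at most $MK$, and there
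are at most $C{\cal N}$ of them. Apply Eq.~(\ref{sc}) to the cut bonds and
Eq.~(\ref{rough}) to the pieces between the strings. This gives
\begin{equation}
F\ge\sum_{\text{strings }I}F_I-o(K^2L).
\label{strings}
\end{equation}

{\it (iii) Two dimers.} Take two dimers of unit hopping, with one electron each,
joined by a link $y$. To keep track of the charge, add a small potential $+h$ on
the two inner sites and $-h$ on the two outer sites. To first order in $h$, each
bonding orbital has inner and outer amplitudes $a=\sqrt{(1-h)/2}$ and
$b=\sqrt{(1+h)/2}$. The second-order energy of a triplet is $-y^2a^2b^2$. That
of the singlet is $-2y^2a^2\chi^T{\cal M}^{-1}\chi$, where
\begin{equation}
{\cal M}=\begin{pmatrix}u+2+2h&-\sqrt2&0\\-\sqrt2&2&-\sqrt2\\
0&-\sqrt2&u+2-2h\end{pmatrix},\qquad
\chi=\begin{pmatrix}\sqrt2a\\b\\0\end{pmatrix}.
\end{equation}
The basis states have two, one or no electrons on the inner site of the
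receiving dimer. At $h=0$,
\begin{equation}
{\cal M}^{-1}\chi=\Big(\frac1u+\frac1{2(u+2)},\ \frac{u+4}{2\sqrt2\,u},\
\frac1u-\frac1{2(u+2)}\Big)^T .
\end{equation}
This vector gives both the energy and its derivative in $h$:
\begin{equation}
E^{(2)}=-\frac{y^2}4(1+\beta\Pi)+2\gamma hy^2\Pi+O(h^2y^2),\qquad
\gamma=\frac2u-\frac1{2(u+2)} .
\label{pair}
\end{equation}

{\it (iv) Reduction to a spin chain.} The Heisenberg description of weakly
coupled dimers is well known~\cite{PM}. We control its error by a local unitary
transformation, as in Ref.~\cite{DFFR}. In a string, let $x_j$ be the hopping of
dimer $j$, and let $y_j=Kz_j$ be the link to its right. Let $h_j$ be the dimer
Hamiltonian, with the chemical potential included and the GS energy subtracted.
Its GS is a one-electron doublet, and its gap exceeds $1/2$. Let $Q_j$ project
on its excited states, and put $P_j=(1-Q_j)(1-Q_{j+1})$. With $\phi_j$ the
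hopping term of link $j$, define
\begin{equation}
{\cal S}=\sum_j\big[(h_j+h_{j+1})^{-1}\phi_jP_j-{\rm h.c.}\big].
\end{equation}
The operator $e^{\cal S}\sum_j(h_j+\phi_j)e^{-{\cal S}}$ equals
$\sum_j[h_j+(1-P_j)\phi_j(1-P_j)]$, plus local second-order terms, plus a
remainder of norm at most $C(MK)^3|I|$.

Let $q_j$ and $p_j$ be the expectations of $Q_j$ and $P_j\Pi_j$ in the rotated
GS. The first-order terms contribute at least $-CMK\sum_jq_j$. Project each
second-order term on the GS doublets of the dimers it involves. The error is a
sum of terms $C(MK)^2\sqrt{q_k}$, whose total is at most
$\frac18\sum_jq_j+C(MK)^4|I|$. After projection, terms with two different links
vanish by charge conservation. The others are given by Eq.~(\ref{pair}) at
$h=0$, up to $O((MK)^3)$. Since $(MK)^3=o(K^2)$,
\begin{equation}
F_I\ge\sum_j\Big[\frac{q_j}4+\frac{(x_j-1-K)^2}2
+K^2\Big(\frac{z_j^2}4(1-\beta p_j)-z_j\Big)\Big]-o(K^2)|I|.
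\label{fine}
\end{equation}
The operators $P_j\Pi_j$ are nonnegative and commute with all $Q_k$. Hence
$\sum_jz_j^2p_j$ is at most the largest eigenvalue of the spin chain
$\sum_jz_j^2\Pi_j$. By Lemma 2 with $\Delta=1$, the sum multiplying $K^2$ in
Eq.~(\ref{fine}) is at least $\sum_j{\cal E}(z_{j-1},z_j)$.

For an upper bound, take a single open string with $x_j=1+K$ and with links
alternating according to a point of ${\cal Z}$. Apply $e^{-{\cal S}}$ to the GS
of the corresponding spin chain. This trial state has $N=L/2$ and gives
$F\le\frac12K^2L{\cal E}_*+o(K^2L)$. Comparison with Eqs.~(\ref{strings}) and
(\ref{fine}) yields
\begin{equation}
\sum_j\Big[\frac{q_j}{K^2}+\frac{(x_j-1-K)^2}{K^2}
+{\cal E}(z_{j-1},z_j)-{\cal E}_*\Big]=o(L).
\end{equation}
Thus all but $o(L)$ dimers, together with their first few neighbors, have
$q_j=o(K^2)$, $x_j=1+K+o(K)$, and $(z_{j-1},z_j)$ within $o(1)$ of ${\cal Z}$.
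We call these dimers typical.

The function ${\cal E}$ is the sum of a part homogeneous of degree two and the
linear part $-(z+z')/2$. Stationarity under scaling gives $z+z'=-4{\cal E}_*$
everywhere on ${\cal Z}$. Therefore $z_{j+1}=z_{j-1}+o(1)$ near typical dimers,
which proves Eq.~(\ref{pattern}). Also ${\cal E}_*\le{\cal E}(2,2)\le-1$, so
$z+z'\ge4$.

{\it (v) The charge density.} Near a typical dimer we expand
$e^{\cal S}Oe^{-{\cal S}}$ for a local observable $O$, and use $q_k=o(K^2)$.
Suppose that $O$ is spin invariant, acts on dimers $j,j+1$, and moves one
electron between them. Then, up to $o(K)$, $\langle O\rangle$ is its first-order
value for an isolated pair with singlet weight $p_j$. For the bond operator of
the link, Eq.~(\ref{pair}) gives $\frac12y_j(1+\beta p_j)$. Equation (\ref{sc})
then reads
\begin{equation}
\beta z_jp_j=z_j-2+o(1).
\label{zp}
\end{equation}
For the total charge of a dimer, the first two terms of the expansion give
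$1+O(q)+O(K\sqrt q)$, where $q$ bounds the nearby $q_k$. The second-order term
is $o(K^2)$, since two equal dimers exchange no net charge. The total charge is
thus $1+o(K^2)$.

Let $\pi_j$ be the density on the right site of dimer $j$ minus that on its left
site. It conserves the charge and spin of the dimer and is odd under reflection.
At fixed charge and spin, the even and odd levels of $h_j$ are distinct. Hence
$\pi_j=[h_j,A_j]$ for a bounded operator $A_j$ on the dimer, which conserves
charge and is spin invariant. In an eigenstate
$\langle[{\cal H},A_j]\rangle=0$, so
\begin{equation}
\langle\pi_j\rangle=-\langle[\phi_j,A_j]\rangle-\langle[\phi_{j-1},A_j]\rangle .
\end{equation}
Each term is a link hopping times an observable of the kind just considered. Up
to $o(K^2)$ it equals its value for an isolated pair, which is read from the
term linear in $h$ in Eq.~(\ref{pair}). Using Eq.~(\ref{zp}),
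\begin{equation}
\langle\pi_j\rangle=\gamma K^2(z_j^2p_j-z_{j-1}^2p_{j-1})+o(K^2)
=\frac\gamma\beta K^2(z_j-z_{j-1})(z_j+z_{j-1}-2)+o(K^2).
\end{equation}
Since $\gamma/\beta=(3u+8)/[4(5u+8)]$, this proves Eq.~(\ref{cdw}).

{\it (vi) The tetramerization is nonzero.} For the uniform Heisenberg chain
$W(J,J)=J\ln2$~\cite{YY}. The minimum of ${\cal E}$ on the diagonal is therefore
$-1/(1-\beta\ln2)$.

For a trial state, put singlets on the odd bonds of the spin chain and apply
$O=(3+2\Pi)/\sqrt{52}$ on each even bond. The partial trace of $O^2$ over either
spin is half the identity, so expectations reduce to local traces. The singlet
weights on the even and odd bonds are
\begin{equation}
p={\rm Tr}\,O^2\Pi=\frac{25}{52},\qquad
p'=\frac14+\frac34\big({\rm Tr}\,O\sigma_1^zO\sigma_1^z\big)^2
=\frac14+\frac34\Big(\frac{12}{13}\Big)^2=\frac{601}{676}.
\end{equation}
Optimizing $z$ and $z'$ gives
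${\cal E}_*\le-\frac12[(1-\beta p)^{-1}+(1-\beta p')^{-1}]$. With
$\bar p=(p+p')/2=463/676$, this lies below the diagonal minimum when
\begin{equation}
\beta>\frac{\ln2-\bar p}{\frac14(p'-p)^2+\bar p\,(\ln2-\bar p)}=0.174\ldots
\end{equation}
For $u\le56$ we have $\beta\ge\frac17+\frac1{29}>0.177$. The compact set
${\cal Z}$ then avoids the diagonal. $\square$

The restriction $u\le56$ enters only in this last step. The spin-Peierls
instability predicted by Cross and Fisher~\cite{CF} would remove it.

To summarize, we have proved that the $D_1$ and $D_2$ structures minimize the
energy of the quarter-filled Hubbard-Peierls chain among all distortions, in two
strong coupling regimes and uniformly in the length. In both, the BOW is
accompanied by a CDW. The $D_1$ phase is an exactly periodic, gapped crystal of
trimers. Its $2k_F$ CDW is almost saturated, and its $4k_F$ component is smaller
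by a factor of about $KU/16$. In the $D_2$ phase the CDW is of order $K^2$ and
proportional to the tetramerization, consistent with the small amplitudes
reported in Refs.~\cite{RP,Clay}. We have not evaluated how small $K$ must be.
Theorem 2 is restricted to $V=0$, and it establishes local order at almost every
site rather than exact periodicity. The first-order line between the two phases,
and the magnetic phases of coupled chains found in Ref.~\cite{RP}, are not
covered by these proofs.

\begin{thebibliography}{99}
\bibitem{UMT} K. C. Ung, S. Mazumdar, and D. Toussaint, Phys. Rev. Lett.
{\bf 73}, 2603 (1994); S. Mazumdar, R. T. Clay, and D. K. Campbell, Phys. Rev. B
{\bf 62}, 13400 (2000).
\bibitem{RP} J. Riera and D. Poilblanc, arXiv:cond-mat/0006460 (2000).
\bibitem{CMC} R. T. Clay, S. Mazumdar, and D. K. Campbell, Phys. Rev. B
{\bf 67}, 115121 (2003).
\bibitem{KSO} M. Kuwabara, H. Seo, and M. Ogata, J. Phys. Soc. Jpn. {\bf 72},
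225 (2003).
\bibitem{Clay} R. T. Clay, A. B. Ward, N. Gomes, and S. Mazumdar,
arXiv:1608.07599.
\bibitem{KL} T. Kennedy and E. H. Lieb, Phys. Rev. Lett. {\bf 59}, 1309 (1987).
\bibitem{LN} E. H. Lieb and B. Nachtergaele, Phys. Rev. B {\bf 51}, 4777 (1995).
\bibitem{BDK} S. A. Brazovskii, I. E. Dzyaloshinskii, and I. M. Krichever, Sov.
Phys. JETP {\bf 56}, 212 (1982).
\bibitem{BGM} G. Benfatto, G. Gentile, and V. Mastropietro,
arXiv:cond-mat/9803036; V. Mastropietro, arXiv:cond-mat/0111164.
\bibitem{Aubry} S. Aubry, G. Abramovici, and J.-L. Raimbault, J. Stat. Phys.
{\bf 67}, 675 (1992); S. Aubry, J. Phys. IV France {\bf 3}, C2-349 (1993). For
a single electron with strong Peierls coupling, a three-site polaron is
described by C. J. Chandler and F. Marsiglio, arXiv:1411.3635.
\bibitem{KTY} J. R. Kirkwood and L. E. Thomas, Commun. Math. Phys. {\bf 88}, 569
(1983); D. A. Yarotsky, arXiv:math-ph/0411042, Theorem 1 and Sec.~2.
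\bibitem{FILS} J. Fr\"ohlich, R. Israel, E. H. Lieb, and B. Simon, Commun. Math.
Phys. {\bf 62}, 1 (1978).
\bibitem{PM} K. Penc and F. Mila, Phys. Rev. B {\bf 50}, 11429 (1994).
\bibitem{DFFR} N. Datta, R. Fern\'andez, J. Fr\"ohlich, and L. Rey-Bellet, Helv.
Phys. Acta {\bf 69}, 752 (1996).
\bibitem{YY} L. Hulth\'en, Ark. Mat. Astron. Fys. {\bf 26A}, No.~11 (1938);
C. N. Yang and C. P. Yang, Phys. Rev. {\bf 150}, 321 and 327 (1966).
\bibitem{CF} M. C. Cross and D. S. Fisher, Phys. Rev. B {\bf 19}, 402 (1979).
\end{thebibliography}

\end{document}
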